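# Uniform Chernoff–Hoeffding Bounds for Little More Than the Coins of One Sample

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a sampler that satisfies a Chernoff–Hoeffding bound simultaneously for all functions in a class of VC dimension $d$, and that uses little more randomness than a single sample. Put $k=d+\log(1/\delta)$. From $m+O(k\log(k/\varepsilon))$ random bits, the sampler computes $O(k/\varepsilon^2)$ points of $\{0,1\}^m$. For every class of VC dimension or pseudo-dimension at most $d$, with probability at least $1-\delta$, all empirical averages over the class are within $\varepsilon$ of their means. The sampler does not depend on the class. The earlier methods we know of use on the order of $dm$ bits, and the expander Chernoff bound has no uniform analogue even for $d=2$.

We also prove that, for large $d$, a sampler of this kind needs $\Omega(d/\varepsilon^2)$ samples, and needs $m+\Omega(d\log(1/\varepsilon))$ bits if it takes $\mathrm{poly}(d/\varepsilon)$ samples. For $\varepsilon\le d^{-\Omega(1)}$ and $\delta\ge2^{-d}$, both the number of samples and the number of bits beyond $m$ are therefore optimal up to constant factors.

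## 1 Introduction

This paper concerns the amount of randomness that a large deviation bound requires. Let $f:\{0,1\}^m\to[0,1]$, and let $Z_1,\dots,Z_t$ be independent uniform points. The Chernoff–Hoeffding bound gives

$$\Pr\Big[\Big|\frac1t\sum_{i}f(Z_i)-\mathbb Ef\Big|>\varepsilon\Big]\le2e^{-\Omega(\varepsilon^2t)}.\tag{1}$$

The same bound holds along a Markov chain, with the exponent multiplied by the spectral gap [Gil98, Hea08] or divided by the mixing time [CLLM12]. A main use of such results is to save randomness: a walk on a constant-degree expander achieves (1) with $m+O(t)$ bits in place of $mt$.

A long line of work on averaging samplers reduces this further [BR94, RVW00, XZ25]. With the optimal number of samples $t=O(\varepsilon^{-2}\log(1/\delta))$ for failure probability $\delta$, Xun and Zuckerman [XZ25] use $m+O(\log(1/\delta)\log t)$ bits. Cheng and Wu [CW26] obtain nearly optimal samplers for matrix-valued functions.

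In learning, statistics and computational geometry, one sample must usually serve a whole class $\mathcal F$, because the function of interest is chosen after the sample is seen. If $\mathcal F$ has VC dimension $d$, independent points satisfy [VC71, Tal94]

$$\Pr\Big[\sup_{f\in\mathcal F}\Big|\frac1t\sum_if(Z_i)-\mathbb Ef\Big|>\varepsilon\Big]\le\delta\quad\text{for }t=O\Big(\frac{d+\log(1/\delta)}{\varepsilon^2}\Big).\tag{2}$$

Neither standard way of derandomizing (1) does as well for (2).

First, a spectral gap does not imply (2). There are constant-degree expanders with a class of VC dimension $2$ on which every walk of length $c\log(\text{number of vertices})$ has error at least $1/2$ (Appendix A). One can wait for the chain to mix between samples, but that costs $\Omega(m)$ bits per sample.

Second, a union bound is too expensive. The class can have $2^{\Omega(dm)}$ members, so a sampler for single functions needs $\Omega(dm)$ bits before the union bound applies. Bounded independence, as used in geometric derandomization [GR97], has the same cost. Deterministic algorithms such as [CM96] find a good sample without randomness, but they must examine the class.

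We show that $m$ and $d$ need only be added, up to a logarithmic factor on $d$. One explicit sampler achieves (2) for every class, with an overhead beyond $m$ bits that does not depend on $m$. We also prove a lower bound that matches this overhead when $\varepsilon\le d^{-\Omega(1)}$ and $\delta\ge2^{-d}$.

The first stage of the construction adapts the hybrid argument of Nisan and Wigderson [NW94] and Trevisan [Tre01], in the polynomial form of Raz, Reingold and Vadhan [RRV02]. That argument examines a test on a small set of points, where a VC class has few behaviors. Ta-Shma [TS11] exploits a similar locality against quantum storage. The second stage reuses the part of the seed that a sample leaves over, as in the zig-zag constructions [RVW00, CRVW02]. The last stage combines bounded independence [BR94, SSS95] with chaining and a ghost sample.

## 2 Preliminaries

Logarithms are to base $2$, domains are finite, and $\mathbb Ef$ is the mean of $f$ under the uniform distribution. For a random variable $Y$, let $\|Y\|_p=(\mathbb E|Y|^p)^{1/p}$. A *class* is a nonempty set of functions into $[0,1]$. We may take it to be closed, so suprema are attained. The pseudo-dimension of a class is the VC dimension of its subgraphs. For indicator functions it equals the VC dimension.

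**Definition 2.1 (Covering dimension).** A class $\mathcal F$ on $\Omega$ has *dimension at most $k$* if the following holds for every distribution $\nu$ on $\Omega$ and every $0<\gamma\le1/2$. There is a set of at most $\gamma^{-k}$ members of $\mathcal F$, called a $\gamma$-net, such that every $f\in\mathcal F$ is within $\gamma$ of one of them in $L_1(\nu)$.

Haussler [Hau95] proved that a class of pseudo-dimension $d\ge1$ has $\gamma$-nets of size at most $e(d+1)(2e/\gamma)^d$. Its dimension is therefore at most $6d$.

If $K$ is a Markov kernel from $\Omega'$ to $\Omega$, then $\|Kf-Kg\|_{L_1(\nu)}\le\|f-g\|_{L_1(\nu K)}$. Hence composing with a map, fixing some arguments, or averaging over some arguments never increases the dimension. We use this fact throughout.

**Definition 2.2 (Sampler).** A *sampler* for $\{0,1\}^m$ is a map $S:\{0,1\}^r\times\{0,1\}^\sigma\to\{0,1\}^m$. On a seed $x$, its $t=2^\sigma$ samples are the points $S(x,y)$. We call $r$ the *seed length* and $\sigma$ the *index length*. For an integer $k\ge1$, its *error* is

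$$\mathrm{err}_k(S)=\sup_{\mathcal F}\Big\|\sup_{f\in\mathcal F}\big|\mathbb E_yf(S(x,y))-\mathbb Ef\big|\Big\|_k,$$

where $x$ is uniform and $\mathcal F$ ranges over classes of dimension at most $k$. The sampler is *explicit* if it is computable in time polynomial in $r+\sigma$.

Padding the seed or discarding output bits does not increase the error.

**Lemma 2.3 (Subsampling).** Let $S'$ be a sampler for the index set of $S$. Then the sampler $((x,x'),y')\mapsto S(x,S'(x',y'))$ has error at most $\mathrm{err}_k(S)+\mathrm{err}_k(S')$.

*Proof.* For fixed $x$, the functions $f(S(x,\cdot))$ form a class of dimension at most $k$. Apply the guarantee of $S'$ to this class and use Minkowski's inequality. ∎

We need two standard moment bounds. Let $p$ be even, and let $\bar Y$ be the average of $t$ random variables that are $p$-wise independent. If they lie in $[0,1]$, then

$$\|\bar Y-\mathbb E\bar Y\|_p\le\sqrt{p/t}.\tag{3}$$

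If they lie in $[-1,1]$ and have variance at most $v$, then

$$\|\bar Y-\mathbb E\bar Y\|_p=O\big(\sqrt{vp/t}+p/t\big).\tag{4}$$

For independent variables, these follow by integrating the Hoeffding and Bernstein inequalities. The $p$-th moment depends only on the $p$-wise marginals.

## 3 Uniform Chernoff–Hoeffding Bounds from a Short Seed

**Theorem 3.1.** Let $m,d\ge1$ and $0<\varepsilon,\delta\le1/2$, and put $k=d+\log(1/\delta)$. There is an explicit sampler for $\{0,1\}^m$ with

$$t=O(k/\varepsilon^2)\ \text{ samples}\qquad\text{and}\qquad m+O\big(k\log(k/\varepsilon)\big)\ \text{ random bits}$$

such that, for every class $\mathcal F$ of pseudo-dimension at most $d$, its samples satisfy

$$\Pr\Big[\sup_{f\in\mathcal F}\Big|\frac1t\sum_{i=1}^tf(Z_i)-\mathbb Ef\Big|>\varepsilon\Big]\le\delta.$$

The implied constants are absolute.

We discuss the statement before proving it.

**Optimality.** The following lower bound, proved in Appendix B, holds for all samplers, explicit or not.

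**Theorem 3.2.** For every $A\ge1$ there is $d_0$ such that the following holds for $d\ge d_0$ and $\varepsilon\le10^{-4}$. Suppose a sampler with $t\le\varepsilon2^m$ samples satisfies the probability bound of Theorem 3.1, with $\delta=1/2$, for every family of sets of VC dimension at most $d$. Then $t=\Omega(d/\varepsilon^2)$. If also $t\le(d/\varepsilon)^A$, then its seed length is at least $m+\frac d{10}\log\frac1\varepsilon$.

For $\delta\ge2^{-d}$, the two theorems leave only an additive gap of $O(d\log d)$ bits. When $\varepsilon\le d^{-\Omega(1)}$, they determine the seed length to be $m+\Theta(d\log(1/\varepsilon))$. We do not know whether the term $d\log d$ is needed for constant $\varepsilon$.

**Dependence on the confidence.** For $d=1$, the parameters are those of [XZ25] quoted in the introduction. The cost of uniformity is thus to replace $\log(1/\delta)$ by $d+\log(1/\delta)$. We do not settle the older question of whether $O(m+\log(1/\delta))$ bits suffice for an explicit single-function sampler with optimally many samples.

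**Comparison with deterministic constructions.** For a ground set of $n=2^m$ points, enumerating the seeds gives a list of $n(d/\varepsilon)^{O(d)}$ multisets, each of size $O(d/\varepsilon^2)$. For every set system of VC dimension $d$, at least $99\%$ of them are $\varepsilon$-approximations. The length of the list has the same form as the running time in [CM96], but the list is built without seeing the set system.

**Markov chains with a known mixing time.** Consider any chain, reversible or not, with stationary distribution $\pi$ and total variation mixing time $T(\varepsilon)$. Suppose one step uses $b$ fair coins. From a fixed start, the state at time $T(\varepsilon)$ is a function of $m=bT(\varepsilon)$ bits, and composition with this function does not increase pseudo-dimension. Theorem 3.1 therefore supplies $O(k/\varepsilon^2)$ runs that estimate $\mathbb E_\pi f$ to within $2\varepsilon$ for all $f\in\mathcal F$ at once. Together these runs use the coins of one run and $O(k\log(k/\varepsilon))$ more.

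The proof of Theorem 3.1 rests on three claims, proved in the next three subsections. In each, $k\ge1$ is an integer, $0<\varepsilon\le1/2$, and "error" means $\mathrm{err}_k$.

**Claim 3.3.** Let $L=\log(mk/\varepsilon)$. There is an explicit sampler for $\{0,1\}^m$ with error at most $\varepsilon$, seed length $O(m+kL)$, and index length $O(L)$.

**Claim 3.4.** Let $\kappa=\lceil k\log(k/\varepsilon)\rceil$. There is an explicit sampler for $\{0,1\}^m$ with error at most $\varepsilon$, seed length $m+O(\kappa)$, and index length $O(\kappa)$.

**Claim 3.5.** Let $p=32k\le t$, and let $Z_1,\dots,Z_t$ be $p$-wise independent uniform points of any domain. Every class of dimension at most $k$ satisfies

$$\Big\|\sup_{f\in\mathcal F}\Big|\frac1t\sum_if(Z_i)-\mathbb Ef\Big|\Big\|_p=O\big(\sqrt{k/t}\big).$$

*Proof of Theorem 3.1.* Replace $k$ by $\lceil6k\rceil$, so that $\mathcal F$ has dimension at most $k$.

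Start with the sampler of Claim 3.4 with error $\varepsilon/6$. Subsample it by the sampler of Claim 3.3, also with error $\varepsilon/6$. The latter has a domain of $O(\kappa)$ bits. It therefore adds $O(\kappa)$ seed bits and leaves an index length $\sigma=O(\log(k/\varepsilon))$.

Subsample once more, using $t=O(k/\varepsilon^2)$ indices that are $32k$-wise independent. By Claim 3.5, this adds error at most $\varepsilon/6$ for a suitable power of two $t$. A random polynomial of degree less than $32k$ generates these indices from $32k\max\{\sigma,\log t\}=O(\kappa)$ bits.

By Lemma 2.3, the total error is at most $\varepsilon/2$. Markov's inequality bounds the probability of a deviation above $\varepsilon$ by $2^{-k}\le\delta$. ∎

### 3.1 A Sampler from Monomials

We prove Claim 3.3. Each coordinate of a sample will be a polynomial in the index, with the seed as its list of coefficients. We choose the exponents so that, along suitable curves, coordinate $j$ is a random polynomial of high degree while the earlier coordinates have few terms.

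**Definition 3.6.** An $(n,M,u)$-*design* consists of vectors $e_{j,i},w_j\in\mathbb Z_{\ge0}^u$, for $1\le j\le M$ and $0\le i<n$, such that for every $j$:

1. $\langle e_{j,i},w_j\rangle=i$ for all $i$;
2. $\sum_{l<j}\big|\{\langle e_{l,i},w_j\rangle:0\le i<n\}\big|\le n/32$.

Write $y^e=\prod_vy_v^{e_v}$. Given a design and a power of two $q$, define $G:\mathbb F_q^n\times\mathbb F_q^u\to\mathbb F_q^M$ by

$$G(x,y)_j=\sum_{i<n}x_i\,y^{e_{j,i}}.$$

**Lemma 3.7.** If $n\ge32k$ is even and $q\ge(2n)^4$, then $\mathrm{err}_k(G)\le2Mq^{-1/4}+u/q$.

*Proof.* Restricting $y$ to $(\mathbb F_q^*)^u$ changes each average by at most $u/q$. Let $f_j(z_1,\dots,z_j)$ be the average of $f$ over its last $M-j$ coordinates, so that $f-\mathbb Ef=\sum_{j=1}^M(f_j-f_{j-1})$. We show that each $j$ contributes at most $2q^{-1/4}$.

Fix $j$. For $c\in(\mathbb F_q^*)^u$, consider the curve

$$y(a)=(c_1a^{w_{j,1}},\dots,c_ua^{w_{j,u}}),\qquad a\in\mathbb F_q^*.$$

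When $c$ is uniform, so is $y(a)$. By Minkowski's inequality, it suffices to treat one fixed $c$.

Let $P(a)$ be the first $j-1$ coordinates of $G(x,y(a))$, and let $z(a)$ be its $j$-th coordinate. We must bound the $k$-norm of

$$D(x)=\sup_{f\in\mathcal F}\Big|\mathbb E_af_j(P(a),z(a))-\mathbb E_{a,b}f_j(P(a),b)\Big|,$$

where $b$ is uniform in $\mathbb F_q$.

By condition 1, $z(a)=\sum_ix_ic^{e_{j,i}}a^i$ is a uniformly random polynomial of degree less than $n$. Its values are uniform and $n$-wise independent.

By condition 2, the coordinates of $P$ are polynomials in $a$ supported on fixed sets of monomials, with at most $n/32$ monomials in total. As $x$ varies, the function $P$ therefore ranges over a set $\mathcal P$ of size at most $q^{n/32}$.

For each $Q\in\mathcal P$, fix a $q^{-2}$-net $\mathcal N_Q$ for the class $\{f_j\}$ under the distribution of $(Q(a),b)$. It has at most $q^{2k}$ members. For fixed $Q$ and $h\in\mathcal N_Q$, inequality (3) gives

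$$\Pr_x\Big[\big|\mathbb E_ah(Q(a),z(a))-\mathbb E_{a,b}h(Q(a),b)\big|>q^{-1/4}\Big]\le\Big(\frac{n\sqrt q}{q-1}\Big)^{n/2}\le q^{-n/8}.$$

This probability is not conditioned on $P=Q$. By a union bound, the probability that any of these events occurs is at most $q^{n/32+2k-n/8}\le q^{-k}$.

Suppose none occurs. Given $f$, choose $h\in\mathcal N_P$ with $\mathbb E_{a,b}|f_j-h|(P(a),b)\le q^{-2}$. Each value of $b$ has probability $1/q$, so $\mathbb E_a|f_j-h|(P(a),z(a))\le1/q$. Thus $D(x)\le q^{-1/4}+q^{-1}+q^{-2}$.

Since $D\le1$ always, $\|D\|_k\le q^{-1/4}+3/q\le2q^{-1/4}$. ∎

We use two designs. The first is a weak design in the sense of [RRV02]. The second lets us reduce the index to a constant number of field elements.

**Lemma 3.8.** Let $n=2^\ell$ with $\ell\ge20$ even, let $M\le n/128$, and put $R=\lceil\ell/14\rceil$. In time polynomial in $n$, one can construct $(n,M,u)$-designs with (a) $u=\ell^2$ and (b) $u=2\lceil M/R\rceil$.

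*Proof.* (a) For maps $g,g':[\ell]\to[\ell]$, let $I(g,g')$ count the points where they agree. For uniform $g$, we have $\mathbb E\,2^{I(g,g')}=(1+1/\ell)^\ell<3$. By the method of conditional expectations, we can choose $g_1,\dots,g_M$ in turn so that $\sum_{l<j}2^{I(g_l,g_j)}\le3M$.

Index the coordinates by $[\ell]^2$, and write $i=\sum_{v=1}^\ell i_v2^{v-1}$ in binary. At position $(v,g_j(v))$, give $e_{j,i}$ the entry $i_v$ and give $w_j$ the entry $2^{v-1}$. All other entries are zero. Condition 1 is immediate. The product $\langle e_{l,i},w_j\rangle$ depends on only $I(g_l,g_j)$ digits of $i$, so the sum in condition 2 is at most $3M\le n/32$.

(b) Let $h=2^{\ell/2}$, and write $i=i'+hi''$ with $0\le i',i''<h$. Divide the $M$ outputs into consecutive batches of size $R$, the last possibly smaller. Give each batch two coordinates of its own. If output $j$ has position $v\in\{0,\dots,R-1\}$ in its batch, set

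$$e_{j,i}=(i',\,128^vi''),\qquad w_j=(1,\,h/128^v)$$

on those two coordinates, with zeros elsewhere. The entries are integers because $7(R-1)<\ell/2$. Condition 1 holds.

For an output in an earlier batch, the only inner product with $w_j$ is $0$. For an output at position $v'<v$ in the same batch, the inner products are integers in $[0,h+n\,128^{v'-v})$. Since $R\le h/128$, the sum in condition 2 is at most $M+Rh+n/127\le n/32$. ∎

*Proof of Claim 3.3.* Let $q$ be the least power of two that is at least $(2^{20}mk/\varepsilon)^4$, and put $M=\lceil m/\log q\rceil$. Let $n=2^\ell$ be the least power of four that is at least $\max\{2^{20},128M,32k\}$. Then $n\le2^{20}mk$, so $q^{1/4}\ge n/\varepsilon\ge2n$.

Design (a) gives a sampler for $\mathbb F_q^M$ whose index consists of $\ell^2$ field elements. Subsample it twice using design (b). The index shrinks to at most $28\ell$ elements, and then to at most $784$.

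All these lengths are at most $n/128$. By Lemma 3.7, each of the three samplers has error at most $3(n/128)q^{-1/4}\le\varepsilon/3$. The total seed length is $3n\log q=O(m+kL)$, and the index length is at most $784\log q=O(L)$. ∎

### 3.2 Recycling the Seed

We prove Claim 3.4. Call a sampler with seed length $N$ *invertible* if there are efficiently computable permutations $\Phi_y$ of $\{0,1\}^N$ such that $S(x,y)$ is a prefix of $\Phi_y(x)$. The rest of $\Phi_y(x)$ is the *leftover*. We allow the empty prefix, which has error zero.

Subsampling preserves invertibility: the seed of the subsampler is appended to the leftover. The next operation shortens the leftover.

**Lemma 3.9 (Recycling).** Let $S$ and $S'$ be invertible, and suppose the seed length of $S'$ equals the leftover length of $S$. Run $S'$ on the leftover of $S$ and concatenate the two samples. This gives an invertible sampler with index $(y,y')$, with the leftover of $S'$, and with error at most $\mathrm{err}_k(S)+\mathrm{err}_k(S')$.

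*Proof.* Invertibility is clear. Write $\Phi_y(x)=(z_y,w_y)$ and $\bar f(z)=\mathbb Ef(z,\cdot)$. The deviation of the new sampler is at most

$$\mathbb E_y\sup_f\big|\mathbb E_{y'}f(z_y,S'(w_y,y'))-\bar f(z_y)\big|+\sup_f\big|\mathbb E_y\bar f(z_y)-\mathbb Ef\big|.$$

For each fixed $y$, the string $w_y$ is uniform and independent of $z_y$. Conditioning on $z_y$ and using Minkowski's inequality over $y$, we see that the first term has $k$-norm at most $\mathrm{err}_k(S')$. The second has $k$-norm at most $\mathrm{err}_k(S)$. ∎

**Lemma 3.10.** There is an absolute integer $C\ge1$ such that, for all integers $s\ge2$ and $N\le s\kappa$, the following explicit samplers exist, each with error at most $\varepsilon/s$:

(a) a sampler for $\{0,1\}^N$ with seed length exactly $Cs\kappa$ and index length at most $C\kappa\log s$;

(b) an invertible sampler with seed length $N$ whose leftover and index each have length at most $C\kappa\log^2s$.

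*Proof.* Put $\eta=\varepsilon/s^2$ and $L=\log(s\kappa k/\eta)$. Then $\kappa\le kL=O(\kappa\log s)$. For each $a\le s\kappa$, Claim 3.3 gives a sampler $G_a$ for $\{0,1\}^a$ with error $\eta$, index length $O(L)$, and seed length at most $C_0(a+kL)$, where $C_0\ge1$ is absolute. Padding the seed of $G_N$ proves (a).

For (b), use the empty prefix if $N\le8C_0kL$. Otherwise put $a=\lfloor N/(4C_0)\rfloor$. Then

$$a\ge N/(8C_0)\ge\kappa\qquad\text{and}\qquad N-a\ge C_0(a+kL).$$

Split the seed as $(v,x)$, where $v$ has $a$ bits, and define

$$\Phi_y(v,x)=(v\oplus G_a(x,y),\,x).$$

This is an invertible sampler with leftover $x$. Conditioning on $v$ shows that its error is at most $\eta$.

Repeat the construction on the leftover, using Lemma 3.9, until at most $8C_0kL$ bits remain. Each round removes a constant fraction of the leftover, so there are $O(\log s)$ rounds and the index length is $O(L\log s)$. Each round also removes at least $\kappa$ bits, so there are at most $s$ rounds and the error is at most $s\eta$. ∎

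*Proof of Claim 3.4.* Say that an invertible sampler has *size $s$* if its leftover and index each have at most $s\kappa$ bits. Given such a sampler, subsample it using Lemma 3.10(a). Then recycle its leftover using Lemma 3.10(b) with parameter $(C+1)s$.

This *cycle* adds exactly $Cs\kappa$ seed bits and at most $2\varepsilon/s$ error. The resulting sampler has size

$$\phi(s)=\lceil C'\log^2s\rceil$$

for an absolute constant $C'\ge C$.

Choose an absolute integer $s_*\ge4$ such that $\phi(s)\le(s-1)/(2C)$ for all $s>s_*$. Put

$$N=m+s_*\kappa,\qquad s_0=\lceil N/\kappa\rceil,\qquad s_{i+1}=\phi(s_i).$$

Let $I\ge1$ be the first index with $s_I\le s_*$. Until then, the sequence at least halves at each step. Hence

$$N_0:=N-C\kappa\sum_{i=1}^{I-1}s_i\ \ge\ N-2C\kappa s_1\ \ge\ N-\kappa(s_0-1)>0.$$

Apply Lemma 3.10(b) to $N_0$ bits with parameter $s_0$. This gives a sampler of size $s_1$. Now perform cycles with parameters $s_1,\dots,s_{I-1}$.

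The final sampler has seed length $N$ and size $s_*$. Its samples therefore have at least $m$ bits, and we keep the first $m$. Its error is at most $\sum_{i<I}2\varepsilon/s_i\le4\varepsilon/s_*\le\varepsilon$. Computing a sample evaluates each component once, so the sampler is explicit. ∎

### 3.3 Reaching the Optimal Number of Samples

We prove Claim 3.5. Chaining handles the large scales. The next lemma handles all small scales at once, with no dependence on the size of the domain.

**Lemma 3.11.** Let $\mathcal F$ have dimension at most $k$, and let $p\ge32k$ be even. Let $Z_1,\dots,Z_t$ be $p$-wise independent and uniform, with $t\ge p$. For an integer $N\ge2$, put

$$\mathcal G=\{|f-f'|:f,f'\in\mathcal F,\ \mathbb E|f-f'|\le1/N\}.$$

Then $\big\|\sup_{g\in\mathcal G}\frac1t\sum_ig(Z_i)\big\|_p\le p/t+10N^{-1/4}$.

*Proof.* If some numbers in $[0,1]$ sum to $A$, then their products over ordered $p$-tuples of distinct indices sum to at least $(A-p)_+^p$. Therefore

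$$\mathbb E\Big(\sup_g\frac1t\sum_ig(Z_i)-\frac pt\Big)_+^p\le\mathbb E\sup_g\prod_{i=1}^pg(W_i),\tag{5}$$

where the $W_i$ are independent and uniform.

Generate the $W_i$ by filling a $p\times N$ array with independent uniform points and selecting one uniform position in each row. Call $g\in\mathcal G$ *admissible* if its average over the array is at most $3/N$.

Choose a maximizer of the product in (5) as a function of $W_1,\dots,W_p$. The unselected entries are independent of it. By Markov's inequality, with conditional probability at least $1/2$ its average on those entries is at most $2/N$, and then it is admissible. So the right side of (5) is at most twice the same expression with $g$ restricted to admissible functions.

Now fix the array. A $(2N^2)^{-1}$-net for $\mathcal F$ under the empirical distribution of the array gives at most $(2N^2)^{2k}\le N^{8k}$ nonnegative functions $h$ that approximate all of $\mathcal G$ to within $N^{-2}$. Keep those that approximate an admissible function. Each has array average at most $4/N$.

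If $h$ approximates $g$, then $|g-h|$ sums to at most $p/N$ over the array. At least $p/2$ selected entries therefore satisfy $g\le h+2/N$, and

$$\prod_{i=1}^pg(W_i)\le\sum_{J\subseteq[p],\,|J|=p/2}\ \prod_{i\in J}\big(h(W_i)+2/N\big).$$

Average over the selected positions. The right side becomes the elementary symmetric polynomial of degree $p/2$ in the row averages of $h+2/N$. These have mean at most $6/N$, so Maclaurin's inequality bounds it by $2^p(6/N)^{p/2}$.

Summing over $h$, we bound (5) by $2N^{8k}(24/N)^{p/2}\le(10N^{-1/4})^p$. ∎

*Proof of Claim 3.5.* Let $J$ be the least integer with $2^J\ge2t/p$. For $1\le j\le J$, fix a $4^{-j}$-net $\mathcal N_j$ under the uniform distribution. Given $f$, let $f^{(J)}$ be its nearest point in $\mathcal N_J$. Let $f^{(j-1)}$ be the nearest point to $f^{(j)}$ in $\mathcal N_{j-1}$, breaking ties by a fixed rule, and set $f^{(0)}=0$.

There are at most $4^{jk}$ possible differences $f^{(j)}-f^{(j-1)}$. Each is bounded by $1$ in absolute value and has second moment at most $4^{1-j}$. Taking a maximum over them multiplies the bound (4) by at most $4^{jk/p}\le2^{j/2}$. Together they contribute at most

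$$\sum_{j=1}^J2^{j/2}\cdot O\big(2^{-j}\sqrt{p/t}+p/t\big)=O\big(\sqrt{p/t}\big).$$

By Lemma 3.11 with $N=4^J$, the remainders $f-f^{(J)}$ contribute at most $p/t+10\cdot2^{-J/2}+4^{-J}=O(\sqrt{p/t})$. ∎

### 3.4 Multiplicative Error

The same construction gives a uniform multiplicative bound. The proof is in Appendix C.

**Theorem 3.12.** Let $m,d\ge1$ and $0<\varepsilon,\delta,\mu\le1/2$, and put $k=d\log\frac1{\varepsilon\mu}+\log\frac1\delta$. There is an explicit sampler for $\{0,1\}^m$ with $t=O(k/(\varepsilon^2\mu))$ samples and seed length $m+O(k\log\frac k{\varepsilon\mu})$ that has the following property. For every class $\mathcal F$ of pseudo-dimension at most $d$, with probability at least $1-\delta$,

$$\Big|\frac1t\sum_if(Z_i)-\mathbb Ef\Big|\le\varepsilon\max\{\mathbb Ef,\mu\}\qquad\text{for all }f\in\mathcal F.$$

## Appendix A. An Expander Walk with No Uniform Bound

Take non-bipartite Ramanujan graphs of fixed degree, with $n$ vertices and girth $\Omega(\log n)$ [LPS88]. Let $t\le c\log n$. For a small constant $c$, the girth exceeds $4t+1$ and every ball of radius $t$ contains at most half of the vertices.

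A walk of length $t$ stays in the ball of radius $t$ around its start. Its error on the class of all such balls is therefore at least $1/2$.

This class has VC dimension at most $2$. Suppose that $a,b,b'$ lie in the ball of radius $t$ around $v$. Every path of length at most $t$ from one of them lies in the ball of radius $2t$ around $v$, which induces a tree.

Let $o$ be the median of the three points in this tree, and label them so that $a$ is nearest to $o$. Suppose that $u$ is within distance $t$ of both $b$ and $b'$. One of the paths from $u$ to $b$ or $b'$ passes through $o$, so $u$ is also within distance $t$ of $a$. Thus the three points are not shattered.

## Appendix B. The Lower Bounds

We prove Theorem 3.2. For a given seed, the *weight* of a set is the fraction of samples in it, counted with multiplicity.

**Random bits.** Write the seed length as $m+s$, and suppose that $s<\frac d{10}\log\frac1\varepsilon$. Put

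$$a=\lfloor d/2\rfloor,\qquad\gamma=\sqrt\varepsilon,\qquad B=t2^s/\varepsilon.$$

Since $t\le(d/\varepsilon)^A$, for large enough $d_0$ we have $B\le\gamma^{-a/2}$ and $t\,\varepsilon^{2^a/4}\le1/10$.

Let $H$ be the set of points that occur in the samples of more than $B$ seeds. By counting, $H$ has density at most $\varepsilon$. Call a seed *light* if $H$ and every singleton have weight at most $2\varepsilon$.

For each light seed $x$, form a set $C_x$ by keeping each distinct sample point outside $H$ with probability $\gamma$. Make all these choices independently. Under $x$, the weight of $C_x$ has mean at least $\gamma(1-2\varepsilon)$ and variance at most $2\varepsilon\gamma$. By Chebyshev's inequality, it exceeds $2\varepsilon$ except with probability at most $8\gamma\le0.08$.

Call a light seed $x$ *crowded* if some set of $a$ of its sample points outside $H$ is contained in $C_{x'}$ for at least $2^a$ seeds $x'$. A fixed such set occurs in the samples of at most $B$ seeds. Hence

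$$\Pr[x\text{ is crowded}]\le t^a(B\gamma^a)^{2^a}\le\big(t\,\varepsilon^{2^a/4}\big)^a\le1/10.$$

Fix an outcome in which at least $82\%$ of the light seeds are uncrowded and give their own set $C_x$ weight above $2\varepsilon$.

Let $\mathcal F$ consist of $H$, the singletons, and the sets $C_x$ for uncrowded light seeds $x$. All these sets have density at most $\varepsilon$, because $t\le\varepsilon2^m$. So at least $82\%$ of all seeds have error above $\varepsilon$ on $\mathcal F$.

If $\mathcal F$ shattered $2a+1$ points, then any $a$ of them would lie together in at least $2^{a+1}$ members. At least $2^a$ of these members would be sets $C_x$, and their seeds would be crowded. Thus $\mathcal F$ has VC dimension at most $2a\le d$, which contradicts the hypothesis.

**Samples.** Put $g=\lfloor d/8\rfloor$ and $b=\lceil t/g\rceil$. Fix a seed, and split its distinct sample points into at most $g$ groups of at most $b$ points. Choose a uniformly random subset of $\{0,1\}^m$ by giving each point an independent sign.

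By the Paley–Zygmund inequality and symmetry, the signed sum of the weights in a group is at least half their Euclidean norm with probability at least $3/32>2^{-4}$. If this happens in every group, the random set has weight at least $\frac12+\frac1{4\sqrt b}$.

Independently, with probability at least $1/2$, the set contains at most half of the unsampled points. Its density is then at most $\frac12+\varepsilon$.

Suppose that $b<1/(64\varepsilon^2)$. Then every seed has error above $\varepsilon$ on the random set with probability at least $2^{-d/2-1}$. Take $2^d$ independent random sets. They form a class of VC dimension at most $d$, and for some outcome more than half of the seeds fail on it.

Hence $b\ge1/(64\varepsilon^2)$, and $t=\Omega(d/\varepsilon^2)$. ∎

## Appendix C. The Multiplicative Bound

We prove Theorem 3.12. Use the first two stages in the proof of Theorem 3.1, with dimension parameter $\lceil6k\rceil+1$ and total error $\varepsilon\mu/8$. With probability at least $1-\delta/2$, this produces a multiset on which every mean is correct to within $\varepsilon\mu/4$. Its index length is $O(\log\frac k{\varepsilon\mu})$.

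Fix such a multiset, and write $\mathbb E'$ for the mean over it. Put $N=\lceil(200/(\varepsilon\mu))^4\rceil$, and take a $(1/N)$-net $\mathcal N$ under this distribution, with $|\mathcal N|\le N^{6d}$. Choose an even $p=O(k)$ satisfying

$$p\ge\max\{192d,\ 6d\log N+\log(4/\delta)\}.$$

Subsample $t$ indices that are $p$-wise independent, where $t$ is a power of two of order $p/(\varepsilon^2\mu)$ with a sufficiently large constant. This uses $O(k\log\frac k{\varepsilon\mu})$ further bits.

By (4), the deviation of each $h\in\mathcal N$ from $\mathbb E'h$ has $p$-norm at most $\frac\varepsilon{16}\max\{\mathbb E'h,\mu\}$. Let $h_f$ be the net point nearest to $f$. By Lemma 3.11, applied with dimension $6d$, the largest empirical average of $|f-h_f|$ has $p$-norm at most $\varepsilon\mu/16$.

All these quantities are at most twice their bounds, except with probability at most $(|\mathcal N|+1)2^{-p}\le\delta/2$. In that case, for every $f\in\mathcal F$,

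$$\Big|\frac1t\sum_if(Z_i)-\mathbb Ef\Big|\le\frac\varepsilon8\max\{\mathbb E'h_f,\mu\}+\frac{\varepsilon\mu}8+\frac1N+\frac{\varepsilon\mu}4.$$

Since $\mathbb E'h_f\le\mathbb Ef+\varepsilon\mu/4+1/N\le2\max\{\mathbb Ef,\mu\}$, the right side is at most $\varepsilon\max\{\mathbb Ef,\mu\}$. ∎
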